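# Well-posedness and convergence of the $p$-elastic flow for all $1<p<\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L^2$-gradient flow of the length-penalized $p$-elastic energy of closed curves in $\mathbb R^n$. For every $p\in(1,\infty)$ and every initial curve in $W^{2,p}$ we prove that there is a unique global weak solution. It satisfies the energy identity, becomes $C^2$ instantly, and converges in $C^2$ to a critical point as $t\to\infty$, without subsequences or translations. The rate is at least polynomial, and it is exponential for planar curves. The main tools are a convexity inequality for constant-speed curves and a Łojasiewicz inequality that remains valid at critical points whose curvature vanishes somewhere.

## 1. Introduction

Fix $n\ge2$, $\lambda>0$ and $1<p<\infty$. Put $q=p/(p-1)$ and $\mathbb T=\mathbb R/\mathbb Z$. For a regular closed curve $\gamma\in W^{2,p}(\mathbb T;\mathbb R^n)$ with length $L$ and curvature vector $\kappa$, let
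$$E(\gamma)=\frac1p\int|\kappa|^p\,ds+\lambda L .$$
The $p$-elastic flow is $\partial_t^\perp\gamma=-\nabla_{L^2(ds)}E(\gamma)$. Let $\mathcal M$ be the set of curves in $W^{2,p}(\mathbb T;\mathbb R^n)$ with constant nonzero speed.

**Definition.** A *weak solution* on $[0,t_*)$ is a map $\gamma:[0,t_*)\to\mathcal M$ with the following two properties.

- On compact time intervals, $E(\gamma(t))$ is bounded, $\gamma$ is absolutely continuous with values in $L^2(\mathbb T)$, and the normal velocity $V=\partial_t^\perp\gamma$ is square integrable.
- For all $\eta\in C_c^\infty((0,t_*)\times\mathbb T;\mathbb R^n)$,
$$\int\!\!\int\langle V,\eta\rangle\,ds\,dt=-\int DE(\gamma(t))\,\eta(t)\,dt. \tag{1.1}$$

The solution is *normalized* if $\int_{\mathbb T}\langle\partial_t\gamma,\partial_x\gamma\rangle\,dx=0$ for a.e. $t$.

The normalization only fixes the origin of the parameter, which (1.1) leaves free. The solutions constructed in [3] are weak solutions in this sense.

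### Previous results

- For $p=2$ and smooth data, global existence and subconvergence are due to Dziuk, Kuwert and Schätzle [4]. Full convergence is due to Mantegazza and Pozzetta [8], [11].
- For $p\ge2$, Blatt, Hopper and Vorderobermeier [3], following their short-time result [2], constructed a global weak solution. They showed that, along a sequence of times and after translations, it converges in $W^{2,p}$ to a critical point. They describe full convergence as "a completely open problem".
- For $n=2$ and $p\ge2$, Okabe and Wheeler [10] constructed global solutions in a different weak formulation. They proved uniqueness and subconvergence for $p=2$, and left uniqueness for $p>2$ open.
- For $p>2$, Pozzetta [11] proved full convergence conditionally. The solution must be smooth and must subconverge smoothly to a critical point with nowhere vanishing curvature. He lists the range $p<2$ as open.

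### New results

Write $W=|\kappa|^{p-2}\kappa$ and $\alpha_0=\min\{1,1/(p-1)\}$.

**Theorem A.** *Let $1<p<\infty$, $n\ge2$ and $\gamma_0\in\mathcal M$.*

**(a) Existence and uniqueness.** *There is exactly one normalized weak solution $\gamma$ on $[0,\infty)$ with $\gamma(0)=\gamma_0$. Every weak solution with this initial value has the form $\gamma(t,x+h(t))$.*

**(b) Energy identity.** *We have $\gamma\in C([0,\infty);W^{2,p})$, and for all $t\ge0$,*
$$E(\gamma(t))+\int_0^t\!\!\int|V|^2\,ds\,dt=E(\gamma_0).$$

**(c) Smoothing.** *For every $t>0$ we have $\gamma(t)\in C^{2,\alpha_0}$, $W(t)\in H^2$, and*
$$\|\nabla_{L^2(ds)}E(\gamma(t))\|_{L^2}^2\le \frac{C}{\min\{t,1\}}\Big(E\big(\gamma((t-1)_+)\big)-E(\gamma(t))\Big).$$
*The constant $C$ depends only on $n,p,\lambda$ and a bound for $E(\gamma_0)$.*

**(d) Continuous dependence.** *If $\gamma_0^j\in\mathcal M$ converge to $\gamma_0$ weakly in $W^{2,p}$, then the normalized solutions converge in $C^1(\mathbb T)$, locally uniformly in $t\geq0$.*

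**(e) Convergence.** *There are a critical point $\gamma_\infty$ of $E$ and constants $C,a>0$ such that*
$$\|\gamma(t)-\gamma_\infty\|_{C^2}\le Ct^{-a}\qquad(t\ge1).$$
*Moreover $\partial_t\gamma\in L^1(0,\infty;L^2)$ and $W(t)\to W_\infty$ in $H^2$. If $\gamma_0$ is planar, or if the curvature of $\gamma_\infty$ vanishes somewhere, then $t^{-a}$ can be replaced by $e^{-at}$.*

**Theorem B.** *For every $E_0\in\mathbb R$ there are $\vartheta\in(0,\frac12]$ and $C,\varepsilon>0$ such that*
$$|E(\gamma)-E_0|^{1-\vartheta}\le C\,\|\nabla_{L^2(ds)}E(\gamma)\|_{L^2}$$
*for all $\gamma\in\mathcal M$ that have an $L^2$ gradient and satisfy $|E(\gamma)-E_0|<\varepsilon$. If $n=2$, one can take $\vartheta=\frac12$.*

For $p>2$, Theorem A answers the convergence question of [3], and it adds uniqueness, the energy identity, smoothing and rates. For $1<p<2$, to my knowledge, even global existence is new. The exponent $\alpha_0$ is optimal for $p>2$ (Remark 5.3).

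The proofs do not use the results listed above. Apart from standard analysis, they use only Łojasiewicz's theorem [7]: *if $f$ is real-analytic near $\xi_*\in\mathbb R^m$, there are $\vartheta\in(0,\frac12]$ and $C$ such that $|f(\xi)-f(\xi_*)|^{1-\vartheta}\le C|\nabla f(\xi)|$ near $\xi_*$.*

## 2. Static estimates

A prime denotes $\partial_x$. Unmarked integrals are over $\mathbb T$ with respect to $dx$, and $\|\cdot\|_r$ is the norm of $L^r(\mathbb T,dx)$. For $\gamma\in\mathcal M$ let $T=\gamma'/L$, and let $P$ be the orthogonal projection onto $T^\perp$. Set
$$\Psi(W)=|W|^{q-2}W=\kappa,\qquad \sigma=\Big(1+\frac1q\Big)|W|^q-\lambda,\qquad \mu=\begin{cases}0,&p\ge2,\\ 1/3,&p<2.\end{cases}$$
Note that $|W|^q=|\kappa|^p$.

Let $\mathcal M_\Lambda=\{\gamma\in\mathcal M:E(\gamma)\le\Lambda\}$. In Sections 2–4, the constants $c,C>0$ depend only on $n,p,\lambda,\Lambda$ unless stated otherwise.

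Since $\int T=0$, we have $1\le\|T'\|_p^p\le pE(\gamma)L^{p-1}$. Hence $c\le L\le C$ and $\|\gamma''\|_p\le C$ on $\mathcal M_\Lambda$. On this set, convergence in $L^2$, convergence in $C^1$ and weak convergence in $W^{2,p}$ are therefore equivalent. For this convergence $\mathcal M_\Lambda$ is closed, and $E=\frac1pL^{1-2p}\|\gamma''\|_p^p+\lambda L$ is lower semicontinuous.

The first variation at $\gamma\in\mathcal M$ is
$$DE(\gamma)\eta=\int L^{-1}\langle W,\eta''\rangle-\sigma\langle T,\eta'\rangle. \tag{2.1}$$
We say that $\gamma$ *has gradient* $G\in L^1$ if $DE(\gamma)\eta=\int\langle G,\eta\rangle$ for all smooth $\eta$. Thus $G=L\,\nabla_{L^2(ds)}E$. Let $\mathcal D$ be the set of $\gamma\in\mathcal M$ with a gradient in $L^2$, and put
$$g=1+\|G\|_2 .$$
Equation (1.1) says exactly that $\gamma(t)\in\mathcal D$ and $G=-LV$ for a.e. $t$.

### One curve

**Lemma 2.1.** *Let $\gamma\in\mathcal M_\Lambda$ have gradient $G\in L^1$. Then $\gamma\in C^2$, $W\in C^1$, and $J:=L^{-1}W'+\sigma T$ belongs to $W^{1,1}$. Moreover*
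$$T'=L\Psi(W),\qquad W'=L(J-\sigma T),\qquad J'=G, \tag{2.2}$$
$$\langle J,T\rangle=\tfrac1q|W|^q-\lambda,\qquad \langle G,T\rangle=0. \tag{2.3}$$
*If $\gamma\in\mathcal D$, then*
$$\|J\|_\infty\le Cg,\qquad \|\kappa\|_\infty^p\le Cg^{2/3},\qquad \|\kappa\|_2\le Cg^\mu. \tag{2.4}$$
*If in addition $p\ge2$, then $\|(|\kappa|^p)'\|_\infty\le Cg$.*

*Proof.* By (2.1), the distribution $J$ satisfies $J'=G$. So $J\in W^{1,1}$ and $W'=L(J-\sigma T)\in L^1$. Hence $W$, $\kappa$ and $\sigma$ are continuous, and $W\in C^1$. Differentiating $\langle W,T\rangle=0$ gives the first identity in (2.3). Differentiating that identity gives
$$\langle G,T\rangle+L\langle J,\kappa\rangle=\langle\kappa,W'\rangle=L\langle\kappa,J\rangle,$$
which is the second.

Define $R\ge1$ by $R^{3/2+1/q}=g$. Given $x$, take a smooth $\chi\ge0$ supported in an interval of length $1/R$ containing $x$, with $\int\chi=1$, $\chi\le CR$ and $|\chi'|\le CR^2$. Then
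$$|J(x)|\le R^{-1/2}\|G\|_2+\Big|\int\chi J\Big|\le R^{-1/2}g+C\|\chi'\|_p\|W\|_q+CR\|\sigma\|_1\le CR^{1+1/q}.$$
By (2.3), $|\sigma|\le C(1+|J|)$, so $\|W'\|_\infty\le CR^{1+1/q}$. Therefore
$$\|W\|_\infty\le R^{1/q}\|W\|_q+R^{-1}\|W'\|_\infty\le CR^{1/q},$$
that is, $\|\kappa\|_\infty^p\le CR\le Cg^{2/3}$.

If $p<2$, then $\|\kappa\|_2^2\le C\|\kappa\|_\infty^{2-p}\le CR\le Cg^{2/3}$. If $p\ge2$, then $\|\kappa\|_2\le C$ and $|(|\kappa|^p)'|=q|\langle\kappa,W'\rangle|\le CR^2\le Cg$. ∎

**Corollary 2.2.** *Bounds on $E$ and $g$ imply bounds on $J$ in $H^1$, on $W$ in $H^2$, and on $\gamma'$ in $C^{1,\alpha_0}$. Suppose that $\gamma_j\in\mathcal M_\Lambda\cap\mathcal D$ converge to $\gamma$ in $L^2$ and that $g_j$ is bounded. Then $\gamma\in\mathcal D$, $\gamma_j\to\gamma$ in $C^2$, $W_j\to W$ in $C^1$, $J_j\to J$ uniformly, and $G_j\rightharpoonup G$ in $L^2$.*

*Proof.* By (2.2) and (2.4), $J$ is bounded in $H^1$ and $W$ in $C^1$. So $\sigma T$ is bounded in $C^1$, and $W$ in $H^2$. The map $\Psi$ is locally $\alpha_0$-Hölder. The remaining claims follow by compactness and (2.1). ∎

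### Two curves

For $\gamma_1,\gamma_2\in\mathcal M$ put
$$w=\gamma_2-\gamma_1,\qquad \ell=L_2-L_1,\qquad S=T_2-T_1,$$
$$a=\langle w,T_1\rangle,\qquad u=P_1w=w-aT_1,\qquad b=\int\langle w,\gamma_1'\rangle .$$
We measure the distance between the curves by
$$d=d(\gamma_1,\gamma_2)=\big(\|u\|_2^2+b^2\big)^{1/2}.$$
We also set
$$X=d+\|w'\|_2,\qquad N=\begin{cases}X,&p\ge2,\\ d+\|w''\|_1,&p<2.\end{cases}$$
From $\langle T_2,S\rangle=-\langle T_1,S\rangle=\frac12|S|^2$ we obtain
$$|w'|^2=\ell^2+L_1L_2|S|^2,\qquad \langle w',S\rangle=\tfrac{L_1+L_2}2|S|^2,\qquad a'=\ell-\tfrac{L_2}2|S|^2+\langle u,T_1'\rangle. \tag{2.5}$$

**Lemma 2.3.** *There is $\delta\in(0,1]$, depending only on $n,p,\lambda,\Lambda$, such that the following hold for all $\gamma_1,\gamma_2\in\mathcal M_\Lambda$ with $\|S\|_\infty\le\delta$:*

1. $|\ell|+\|a\|_\infty+\|w\|_2\le C(1+\|\kappa_1\|_2+\|\kappa_2\|_2)\,d$;
2. $\|w\|_\infty^2\le CdX$;
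3. $X^3\le Cd\,(d+\|w''\|_1)^2$ *and* $\|S\|_2\le Cd^{1/3}$;
4. $(|\ell|+\|a\|_\infty)X+\big\||S|^2u\big\|_2\le CdN$.

*In particular, $\|w\|_{C^1}\to0$ as $d\to0$, uniformly over such pairs.*

*Proof.* Let $U=\int|u|(|\kappa_1|+|\kappa_2|)$. The last identity in (2.5), together with $\int a'=0$ and $\int a=b/L_1$, gives
$$|\ell|+\|a'\|_1+\|a\|_\infty\le C(|b|+U+\|S\|_2^2).$$
The second identity gives
$$c\|S\|_2^2\le-\int\langle u,S'\rangle+\int\langle(aT_1)',S\rangle\le CU+C\delta(\|a'\|_1+\|a\|_\infty).$$
For small $\delta$ it follows that
$$|\ell|+\|a\|_\infty\le C(|b|+U). \tag{2.6}$$
This proves (1). It also gives $|\ell|\le C\|w\|_\infty$ and $\|w\|_\infty\le C(d+\|u\|_\infty)$.

We have $|u'|\le|w'|+C|\kappa_1||w|$. Averaging over intervals of length $r\le1$ therefore yields
$$\|w\|_\infty\le C\big(r^{-1/2}d+r^{1/2}\|w'\|_2+r^{1/q}\|w\|_\infty\big).$$
The last term can be absorbed when $r\le r_0$, for a small constant $r_0$. Taking $r=r_0d/X$, or letting $r\to0$ if $d=0$, proves (2). The final assertion of the lemma follows from (2) and $\|w''\|_p\le C$.

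From $\|w'\|_2^2\le\|w\|_\infty\|w''\|_1$ and (2) we get $X^2\le C(dX)^{1/2}(d+\|w''\|_1)$. This is the first part of (3). The second part follows because $\|w''\|_1\le C$ and $|S|\le2$.

If $p<2$, the left side of (4) is at most $C\|w\|_\infty X\le Cd^{1/2}X^{3/2}\le CdN$.

If $p\ge2$, then (1) gives $|\ell|+\|a\|_\infty\le Cd$. Integration by parts gives $\|w'\|_4^2\le3\|w\|_\infty\|w''\|_2\le C\|w\|_\infty$. Hence $\||S|^2u\|_2\le C\|w\|_\infty^2\le CdN$. ∎

The next lemma is the convexity inequality. For $p>2$ the bending term degenerates where $\kappa=0$, and the coercive term $N^2$ comes from the length.

**Lemma 2.4.** *For $\gamma_1\in\mathcal D$ and $\gamma_2\in\mathcal M$,*
$$E(\gamma_2)-E(\gamma_1)-\int\langle G_1,w\rangle=L_2\int B+\ell\int\langle J_1,S\rangle-\frac{L_1}2\int\sigma_1|S|^2, \tag{2.7}$$
*where $B=\frac1p|\kappa_2|^p-\frac1p|\kappa_1|^p-\langle W_1,\kappa_2-\kappa_1\rangle\ge0$.*

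*If moreover $\gamma_1,\gamma_2\in\mathcal M_\Lambda$ and $\|S\|_\infty\le\delta$, then*
$$E(\gamma_2)\ge E(\gamma_1)+\int\langle G_1,w\rangle+cN^2-Cg_1^2d^2. \tag{2.8}$$
*If in addition $\gamma_2\in\mathcal D$, then*
$$\int\langle G_2-G_1,w\rangle\ge cN^2-C(g_1+g_2)^2d^2. \tag{2.9}$$

*Proof.* We have $B=\frac1p|\kappa_2|^p+\frac1q|W_1|^q-\langle W_1,\kappa_2\rangle$. By (2.3),
$$L_2\int B=E(\gamma_2)+L_2\int\langle J_1,T_1\rangle+\int\langle W_1',T_2\rangle.$$
Subtract the same formula with $\gamma_2$ replaced by $\gamma_1$, and use (2.2). This gives
$$L_2\int B=E(\gamma_2)-E(\gamma_1)+\int\langle J_1,\ell T_1+L_1S\rangle+\frac{L_1}2\int\sigma_1|S|^2.$$
Since $\ell T_1+L_1S=w'-\ell S$ and $J_1'=G_1$, this is (2.7).

By (2.4) and Lemma 2.3(4), $|\ell\int\langle J_1,S\rangle|\le Cg_1dN$. So the right side of (2.7) is at least
$$c\int B+c\|S\|_2^2-C\int|\kappa_1|^p|w'|^2-Cg_1dN. \tag{2.10}$$
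We shall use the standard bound $B\ge c(|\kappa_1|+|\kappa_2|)^{p-2}|\kappa_2-\kappa_1|^2$ and the identity
$$w''=L_2^2(\kappa_2-\kappa_1)+(L_1+L_2)\ell\kappa_1 .$$

*Case $p\ge2$.* Here $|\ell|+\|w\|_2\le Cd$. Hence $N^2\le C(\|S\|_2^2+d^2)$ and $\int|\kappa_1|^{p-2}|w''|^2\le C\int B+Cd^2$. Also $\|\kappa_1\|_\infty^{(p+2)/2}\le Cg_1$. Integrating by parts and using Lemma 2.1,
$$\int|\kappa_1|^p|w'|^2=-\int|\kappa_1|^p\langle w'',w\rangle-\int(|\kappa_1|^p)'\langle w',w\rangle\le Cg_1d\Big(\Big(\int B\Big)^{1/2}+N\Big).$$
Young's inequality in (2.10) now gives (2.8).

*Case $p<2$.* By Cauchy–Schwarz,
$$\|\kappa_2-\kappa_1\|_1^2\le C\int B\cdot\int(|\kappa_1|+|\kappa_2|)^{2-p}\le C\int B .$$
Thus $N^2\le C\int B+CX^2$. By (2.4), the quantity (2.10) is at least $cN^2-Cg_1^{2/3}X^2-Cg_1dN$. By Lemma 2.3(3), $g_1^{2/3}X^2\le C(g_1d)^{2/3}N^{4/3}$. Young's inequality again gives (2.8).

In this argument $d$ entered only through bounds on $\ell$, $w$ and $S$, which merely change sign when the curves are exchanged. So (2.8) also holds with the curves exchanged and with the same $d$ and $N$. Adding the two inequalities gives (2.9). ∎

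## 3. Existence

We use minimizing movements. We penalize the normal displacement, as in [2], and minimize among constant-speed curves, as in [10].

**The scheme.** Let $\Lambda=E(\gamma_0)$ and let $h>0$ be small. Given $\gamma_k\in\mathcal M_\Lambda$, let $\gamma_{k+1}$ minimize
$$E(\gamma)+\frac{L_k}{2h}\,d(\gamma_k,\gamma)^2\quad\text{among }\gamma\in\mathcal M\text{ with }\|T-T_k\|_\infty\le\delta.$$
The competitors that do at least as well as $\gamma_k$ lie in $\mathcal M_\Lambda$, and they are bounded by Lemma 2.3(2). So a minimizer exists by the direct method.

Put $v_{k+1}=d(\gamma_k,\gamma_{k+1})/h$. Comparison with $\gamma_k$ gives
$$\sum_{k\ge1}hv_k^2\le C. \tag{3.1}$$
In particular $d(\gamma_k,\gamma_{k+1})\le Ch^{1/2}$. By Lemma 2.3, $\|\gamma_{k+1}-\gamma_k\|_{C^1}\to0$ as $h\to0$, uniformly in $k$. Hence the constraint on $T$ is inactive for small $h$.

**The Euler–Lagrange equation.** Write $\gamma=\gamma_{k+1}$ and $v=v_{k+1}$, and use the notation $w,u,b,S,d$ for the pair $(\gamma_k,\gamma)$. For smooth $\eta$ and $c_0\in\mathbb R$, put
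$$\rho_\varepsilon(x)=\varepsilon c_0+\frac{\int_0^x|\gamma'+\varepsilon\eta'|}{\int_0^1|\gamma'+\varepsilon\eta'|},\qquad \gamma^\varepsilon=(\gamma+\varepsilon\eta)\circ\rho_\varepsilon^{-1}\in\mathcal M.$$
The map $(\varepsilon,x)\mapsto\gamma^\varepsilon(x)$ is $C^1$, and $E(\gamma^\varepsilon)=E(\gamma+\varepsilon\eta)$. Moreover
$$\partial_\varepsilon\gamma^\varepsilon|_{\varepsilon=0}=\eta-\psi T,\qquad \psi'=\langle T,\eta'\rangle-\int\langle T,\eta'\rangle,\qquad \psi(0)=Lc_0 .$$
Minimality therefore gives
$$DE(\gamma)\eta+\int\langle z,\eta-\psi T\rangle=0,\qquad z=\frac{L_k}h(u+b\gamma_k').$$

Taking $\eta=0$ shows that
$$\zeta:=\langle z,T\rangle=\frac{L_k}h\big(\langle u,S\rangle+b\langle\gamma_k',T\rangle\big)$$
has mean zero. The second summand has constant sign, so its $L^1$ norm is at most that of the first. Thus $\|\zeta\|_1\le Cv\|S\|_2$.

Let $Z$ be the primitive of $\zeta$ with mean zero. Then
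$$-\int\psi\zeta=\int Z\langle T,\eta'\rangle=-\int\langle(ZT)',\eta\rangle .$$
So $\gamma$ has gradient
$$G=-Pz+ZT',\qquad \|Z\|_\infty\le Cv\|S\|_2\le Cvd^{1/3}.$$
By Lemma 2.1, $T'$ is bounded, so $\gamma\in\mathcal D$. Since $vd=hv^2\le C$, (2.4) yields $g\le1+Cv+Cv^{2/3}g^{1/3}$. Therefore
$$g_k\le C(1+v_k)\qquad(k\ge1). \tag{3.2}$$
Since $|Pu-u|\le|u||S|$ and $|PT_k|\le|S|$, we also obtain
$$\Big\|G_{k+1}+L_kP_k\frac{\gamma_{k+1}-\gamma_k}h\Big\|_1\le Cv\|S\|_2\le Ch^{1/6}v_{k+1}. \tag{3.3}$$

**Passage to the limit.** For $k\ge1$ and $t\in[(k-1)h,kh)$, let $\gamma^h_-(t)=\gamma_k$ and $\gamma^h_+(t)=\gamma_{k+1}$. Let $\gamma^h$ interpolate affinely from $\gamma_k$ to $\gamma_{k+1}$ on this interval. By Lemma 2.3(1), (2.4) and (3.2),
$$\|\partial_t\gamma^h\|_2\le C(1+v_k+v_{k+1})^{4/3}.$$
By (3.1), $\gamma^h$ is bounded in $W^{1,3/2}(0,t_1;L^2)$ for each $t_1$.

By Arzelà–Ascoli, along a subsequence $\gamma^h$ and $\gamma^h_\pm$ converge in $C^1(\mathbb T)$, locally uniformly in $t$, to a map $\gamma\in W^{1,3/2}_{\rm loc}([0,\infty);L^2)$. This map takes values in $\mathcal M_\Lambda$, and $\gamma(0)=\gamma_0$. The functions $P^h_-\partial_t\gamma^h$ are bounded in $L^2((0,\infty)\times\mathbb T)$ by (3.1), and they converge weakly to $V=P\partial_t\gamma$.

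We claim that $\gamma_+^h$ is Cauchy in $L^p(0,t_1;W^{2,p})$. Fix $M$. On the set of times where both $\gamma_+^h$ and $\gamma_+^{\tilde h}$ have $g\le M$, Corollary 2.2 and interpolation show that their $C^2$ distance tends to zero uniformly as $h,\tilde h\to0$. The remaining times have measure at most $C(1+t_1)M^{-2}$, and there the curves are bounded in $W^{2,p}$. This proves the claim.

It follows that $W^h_+\to W$ in $L^q$ and $\sigma^h_+\to\sigma$ in $L^1$ on $(0,t_1)\times\mathbb T$. Passing to the limit in (2.1) and (3.3) gives (1.1). So $\gamma$ is a global weak solution.

## 4. Uniqueness, energy identity and smoothing

### The tangential velocity

Let $\gamma$ be a weak solution with values in $\mathcal M_\Lambda$, and write $\dot\gamma=\partial_t\gamma=V+\phi T$. The function $|\gamma'(r)|^2-|\gamma'(t)|^2$ is constant in $x$. So for every smooth $\chi$ with mean zero,
$$\int\big\langle\gamma(r)-\gamma(t),\ \big(\chi(\gamma'(r)+\gamma'(t))\big)'\big\rangle=0.$$
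Almost every $t$ is a point of differentiability of $\gamma$ and a density point of some set $\{g\le M\}$. Divide by $r-t$ and let $r\to t$ within this set. By Corollary 2.2 we get $\int\langle\dot\gamma,(\chi T)'\rangle=0$. Thus $\phi'=\langle V,T'\rangle-\int\langle V,T'\rangle$.

Replacing $\gamma$ by $\gamma(t,x+h(t))$, where $h(0)=0$ and $\dot h=-L^{-1}\int\phi$, produces a normalized weak solution. So it suffices to study normalized solutions. For these $\int\phi=0$, and (2.4) gives
$$\|\phi\|_\infty+\int|\kappa||V|+\|\dot\gamma\|_2\le Cg^\mu\|G\|_2. \tag{4.1}$$
Since $g\in L^2_{\rm loc}$, on compact time intervals we have
$$\gamma\in W^{1,3/2}_tL^2_x\cap L^3_tH^2_x\cap C_tC^1_x. \tag{4.2}$$
For $p\ge2$, (4.1) even gives $\dot\gamma\in L^2_tL^2_x$, as in [3].

### Stability

**Proposition 4.1.** *Let $\gamma_1,\gamma_2$ be normalized weak solutions with values in $\mathcal M_\Lambda$. On any compact time interval where $\|T_2-T_1\|_\infty\le\delta$, the function $d^2=d(\gamma_1(t),\gamma_2(t))^2$ is absolutely continuous and*
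$$\frac{\mathrm d}{\mathrm dt}d^2\le C(g_1+g_2)^2d^2.$$

*Proof.* For families of regular $H^2$ curves that are smooth in time,
$$\tfrac12\partial_t|u|^2=\langle u,\dot w\rangle-a\langle u,\dot\gamma_1'\rangle/|\gamma_1'| .$$
Hence
$$\frac12\frac{\mathrm d}{\mathrm dt}\|u\|_2^2=\int\langle u,\dot w\rangle+\int\Big\langle\Big(\frac{au}{|\gamma_1'|}\Big)',\dot\gamma_1\Big\rangle.$$
By (4.2) and mollification in time, this identity holds in integrated form for our solutions. In the same way, $b=\int\langle\gamma_2,\gamma_1'\rangle$ satisfies
$$\dot b=\int\langle\dot\gamma_2,\gamma_1'\rangle-\int\langle\dot\gamma_1,\gamma_2'\rangle=-\int\langle\dot\gamma_1+\dot\gamma_2,w'\rangle,$$
where the last step uses the normalization.

Using (2.5), we expand
$$\langle u,\dot w\rangle=\langle w,V_2-V_1\rangle+a\langle S,V_2\rangle+\phi_2\langle u,S\rangle,$$
$$\begin{aligned}\langle(au)',\dot\gamma_1\rangle={}&\Big(\ell-\frac{L_2}2|S|^2\Big)\langle u,V_1\rangle+a\langle w',V_1\rangle\\&+\langle u,T_1'\rangle\langle u,V_1\rangle-a^2\langle T_1',V_1\rangle-a\phi_1\langle u,T_1'\rangle.\end{aligned}$$
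Write $g=g_1+g_2$. We estimate the terms as follows.

- By (2.9) and Lemma 2.3(4),
$$\int\langle w,V_2-V_1\rangle=-\frac1{L_2}\int\langle G_2-G_1,w\rangle+\frac{\ell}{L_1L_2}\int\langle G_1,u\rangle\le-cN^2+Cg^2d^2+CgdN.$$
- By Lemma 2.3(4), the integrals of $a\langle S,V_2\rangle$, $(\ell-\frac{L_2}2|S|^2)\langle u,V_1\rangle$ and $a\langle w',V_1\rangle$ are at most $CgdN$.
- By (4.1), $\int\phi_2\langle u,S\rangle$ and $b\dot b$ are at most $Cg^{1+\mu}dX$.
- By (4.1) and Lemma 2.3(2), the integrals of the three terms containing $T_1'$ are at most $Cg^{1+\mu}\|w\|_\infty^2\le Cg^{1+\mu}dX$.

If $p\ge2$, then $g^{1+\mu}dX=gdN$. If $p<2$, Lemma 2.3(3) gives $g^{1+\mu}dX\le C(gd)^{4/3}N^{2/3}$. In both cases Young's inequality finishes the proof. ∎

**Proof of Theorem A(a).** Section 3 and the shift above give a global normalized solution. Weak solutions are continuous in $C^1(\mathbb T)$, and $g_i\in L^2_{\rm loc}$. So by Proposition 4.1 and Gronwall's lemma, two normalized solutions that agree at some time have $d=0$ for a short time afterwards. By Lemma 2.3(2) they agree there. The set of times at which they agree is closed, so uniqueness follows. ∎

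**Proof of Theorem A(b).** We adapt the upper gradient argument of [1, §1.2]. It suffices to work on a compact interval $I$ on which $\|T(r)-T(t)\|_\infty\le\delta$ for all $r,t\in I$. In this proof the constants may also depend on $\int_Ig^2\,dt$.

Fix $t$ and put $d(r)=d(\gamma(t),\gamma(r))$. This is a fixed continuous seminorm on $L^2$, evaluated at $\gamma(r)-\gamma(t)$. So $d$ is absolutely continuous. The normalization, (4.1) and Lemma 2.3(3) give
$$|\dot d(r)|\le C\big(\|V(r)\|_2+\|\phi(r)\|_\infty\|T(r)-T(t)\|_2\big)\le C(g+g^{4/3}d^{1/3})\le C(g+g^2d).$$
Put $\tau(t)=\int_0^tg$. By Gronwall's lemma, $d(r)\le C|\tau(r)-\tau(t)|$.

Since $G\perp T$, (2.8) gives $E(\gamma(t))-E(\gamma(r))\le g(t)d+Cg(t)^2d^2$. The left side is also at most $\Lambda$, so it is at most $Cg(t)d$. Regard the energy and $g$ as functions $e$ and $\tilde g$ of the variable $\tau$. Then $\int\tilde g\,d\tau=\int_I g^2\,dt<\infty$, and
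$$e(\tau)-e(\tau_0)\le C\tilde g(\tau)|\tau-\tau_0|\qquad\text{for a.e. }\tau\text{ and all }\tau_0. \tag{4.3}$$

So the difference quotients of $e$ with step $h$ are bounded a.e. by $C(\tilde g+\tilde g(\cdot+h))$, and they are uniformly integrable. Therefore $e$ agrees a.e. with an absolutely continuous function $\bar e$. Lower semicontinuity gives $e\le\bar e$ everywhere. Averaging (4.3) over shrinking neighbourhoods of $\tau_0$ gives $\bar e(\tau_0)\le e(\tau_0)$. Hence $E(\gamma(t))=\bar e(\tau(t))$ is absolutely continuous in $t$.

For a.e. $t$, (2.8) gives
$$E(\gamma(r))-E(\gamma(t))\ge\int\langle G(t),\gamma(r)-\gamma(t)\rangle-O(|r-t|^2).$$
Letting $r\to t$ from both sides yields
$$\frac{\mathrm d}{\mathrm dt}E=\int\langle G,\dot\gamma\rangle=-L\|V\|_2^2,$$
which is the energy identity. Since $E$ and $L$ are continuous in $t$, so is $\|\gamma''\|_p$. Together with weak continuity and the uniform convexity of $L^p$, this gives continuity in $W^{2,p}$. ∎

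**Proof of Theorem A(c).** By (b) we may take $\Lambda=E(\gamma_0)$, and $\int_r^{r+2}g^2\,dt\le C$ for all $r\geq 0$. Apply Proposition 4.1 to $\gamma$ and $\gamma(\cdot+h)$, divide by $h^2$, and let $h\downarrow0$. For a.e. $t$ we have $d(\gamma(t),\gamma(t+h))/h\to\|V(t)\|_2$. Therefore
$$\|V(t)\|_2^2\le C\|V(r)\|_2^2$$
for all $r<t\le r+1$ outside a null set of times.

Averaging over $r\in((t-1)_+,t)$ and using (b) gives the estimate in (c) for a.e. $t$. Corollary 2.2 extends it to every $t>0$ and gives the stated regularity. ∎

**Proof of Theorem A(d).** The energies $E(\gamma_0^j)$ are bounded. Fix $t_1$, and let $d_j(t)=d(\gamma(t),\gamma^j(t))$. As long as $t\le t_1$ and the tangents remain $\delta$-close, Proposition 4.1 gives $d_j(t)\le C(t_1)d_j(0)\to0$. By Lemma 2.3, the $C^1$ distance then tends to zero uniformly. So for large $j$ the tangents remain $\delta/2$-close, and the estimate holds up to $t_1$. ∎

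## 5. The Łojasiewicz inequality

**Proposition 5.1.** *Let $\gamma_*\in\mathcal M$ be a critical point. There is $\vartheta\in(0,\frac12]$ with the following property. If $\gamma_j\in\mathcal D$, $\gamma_j\to\gamma_*$ in $C^2$, and $\varepsilon_j:=\|G_j\|_2\to0$, then*
$$|E(\gamma_j)-E(\gamma_*)|^{1-\vartheta}=O(\varepsilon_j).$$
*One can take $\vartheta=\frac12$ if $n=2$ or if $\kappa_*$ vanishes somewhere.*

In this section constants may depend on $\gamma_*$, and $j$ is large. By Corollary 2.2, $(T_j,W_j,J_j)\to(T_*,W_*,J_*)$ uniformly. Also $\|J_j-J_j(0)\|_\infty\le\varepsilon_j$.

To obtain $\vartheta=\frac12$, it suffices to show that, after a rotation and a parameter shift of $\gamma_j$,
$$|L_j-L_*|+\|T_j-T_*\|_\infty\le C\varepsilon_j. \tag{5.1}$$
Indeed, after a translation we then have $\|\gamma_j-\gamma_*\|_\infty\le C\varepsilon_j$. Apply (2.7) to the pairs $(\gamma_*,\gamma_j)$ and $(\gamma_j,\gamma_*)$, and use $B\ge0$. This gives $|E(\gamma_j)-E(\gamma_*)|\le C\varepsilon_j^2$.

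### 5.1. Nowhere vanishing curvature

Suppose that $\kappa_*$ has no zero. The system
$$\gamma'=LT,\qquad T'=L\Psi(W),\qquad W'=L(J-\sigma T),\qquad J'=0,\qquad L'=0$$
is real-analytic on $\{W\ne0\}\subset\mathbb R^{4n+1}$. Let $\xi_*$ and $\xi_j$ be the values of $(\gamma,T,W,J,L)$ at $x=0$ for $\gamma_*$ and $\gamma_j$. For $\xi$ near $\xi_*$, the solution with initial value $\xi$ exists on $[0,1]$ and is analytic in $(x,\xi)$. Denote its first component by $c_\xi$. We close it up by setting
$$\Gamma_\xi(x)=c_\xi(x)-x\big(c_\xi(1)-c_\xi(0)\big)-\tfrac12(x^2-x)\big(c_\xi'(1)-c_\xi'(0)\big).$$
Then $\Gamma_\xi\in W^{2,\infty}(\mathbb T)$ and $\Gamma_{\xi_*}=\gamma_*$.

The integrand of $E$ is an analytic function of $(\gamma',\gamma'')$ wherever these two vectors are linearly independent. So $f(\xi)=E(\Gamma_\xi)$ is analytic near $\xi_*$, and $DE$ is Lipschitz on a ball about $\gamma_*$ in $W^{2,\infty}$.

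The data of $\gamma_j$ solve the same system, except that $J_j'=G_j$. Gronwall's lemma gives $\|c_{\xi_j}-\gamma_j\|_{C^2[0,1]}\le C\varepsilon_j$, and hence $\|\Gamma_{\xi_j}-\gamma_j\|_{W^{2,\infty}}\le C\varepsilon_j$. As a functional on $W^{2,\infty}$, $DE(\gamma_j)$ has norm at most $\varepsilon_j$. Therefore
$$|f(\xi_j)-E(\gamma_j)|\le C\varepsilon_j^2,\qquad |\nabla f(\xi_j)|\le C\varepsilon_j.$$
Łojasiewicz's theorem for $f$ now gives the required inequality with some $\vartheta\in(0,\frac12]$.

**The case $n=2$.** We prove (5.1). After a reflection, the signed curvatures $k_j$ are uniformly positive. By (2.3),
$$k_j=\big(q(\lambda+\langle J_j,T_j\rangle)\big)^{1/p}.$$
Put $\bar k=(q\lambda)^{1/p}$. By the mean value theorem, $k_j-\bar k=c_j(x)\langle J_j,T_j\rangle$ with $c\le c_j\le C$.

A closed planar curve satisfies $\int T_j=\int k_jT_j=0$. Hence
$$0=\int(k_j-\bar k)\langle J_j(0),T_j\rangle\ge c\int\langle J_j(0),T_j\rangle^2-C\varepsilon_j|J_j(0)|.$$
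The last integral is at least $c|J_j(0)|^2$, because $\gamma_*$ does not lie in a line. So $\|J_j\|_\infty+\|k_j-\bar k\|_\infty\le C\varepsilon_j$. The same argument applied to $\gamma_*$ gives $k_*\equiv\bar k$.

The turning numbers agree, so $L_j\int k_j=L_*\bar k$. Thus $|L_j-L_*|\le C\varepsilon_j$. The derivatives $L_jk_j$ and $L_*\bar k$ of the tangent angles therefore differ by $O(\varepsilon_j)$, and (5.1) follows.

### 5.2. Critical points whose curvature vanishes somewhere

Here the analyticity argument fails. We show instead that $\gamma_*$ is a possibly multiply covered figure-eight, and that all such curves are nondegenerate modulo symmetries, in every dimension.

For $A\ge\lambda$ put
$$m_0(A)=(q(\lambda+A))^{1/q},\qquad \theta_0=\arccos(-\lambda/A)\in(\tfrac\pi2,\pi].$$
In the arclength variable $s$, consider
$$\theta_s=|m|^{q-2}m,\qquad m_s=-A\sin\theta,\qquad \theta(0)=0,\quad m(0)=m_0(A). \tag{5.2}$$
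Solutions satisfy $\frac1q|m|^q=\lambda+A\cos\theta$. It follows that, for orthonormal vectors $e_1,e_2$,
$$T=\cos\theta\,e_1+\sin\theta\,e_2,\qquad W=m(-\sin\theta\,e_1+\cos\theta\,e_2),\qquad J=Ae_1 \tag{5.3}$$
solves $T_s=\Psi(W)$ and $W_s=J-\sigma T$.

Let $A>\lambda$. Then $\{\frac1q|m|^q=\lambda+A\cos\theta,\ |\theta|\le\theta_0\}$ is a closed $C^1$ curve on which the vector field in (5.2) has no zero. So the solution is periodic. Let $Q(A)$ be its period, and let $\Delta(A)=\int_0^{Q(A)}\cos\theta\,ds$.

We have $ds=(q(\lambda+A\cos\theta))^{-1/p}|d\theta|$. Substitute $\sin\frac\theta2=r\sin\varphi$, where $r^2=\frac12(1+\lambda/A)$, and write $\Omega=(1-r^2\sin^2\varphi)^{1/2}$. This gives
$$Q=c_A\int_0^{\pi/2}\Omega^{-1}\cos^{1-2/p}\varphi\,d\varphi,\qquad \Delta=c_A\int_0^{\pi/2}(2\Omega-\Omega^{-1})\cos^{1-2/p}\varphi\,d\varphi,$$
with $c_A=8r(2qAr^2)^{-1/p}$. These are $p$-elliptic integrals as in [9]. Both are smooth in $A>\lambda$, and $\partial_A\Omega>0$ for $\varphi>0$. Hence
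$$\Delta(A)=0\quad\Longrightarrow\quad \partial_A\Delta(A)>0. \tag{5.4}$$

The next lemma also follows from the classification results of Miura–Yoshizawa [9] and Gruen–Miura [5]. We give a short proof, using conserved quantities in the spirit of Langer and Singer [6].

**Lemma 5.2.** *Suppose that $\kappa_*$ vanishes somewhere. After a parameter shift, $\gamma_*$ is given by (5.2)–(5.3) with $s=L_*x$ and some $A_*>\lambda$. Moreover $\Delta(A_*)=0$ and $L_*=\nu Q(A_*)$ for some $\nu\in\mathbb N$.*

*Proof.* We drop the stars. The vector $J$ is constant. At a zero of $W$, (2.3) gives $\langle J,T\rangle=-\lambda$, so $A:=|J|\ge\lambda$. Put $e_1=J/A$. By (2.2), $T\wedge W\wedge J$ is constant, and so it vanishes identically.

Consider a component of $\{W\ne0\}$, and a point in it where $|W|$ is maximal. At that point $\langle W,J\rangle=\langle W,W_s\rangle=0$ and $J\in\operatorname{span}(T,W)$, so $J=\pm AT$. Since $\langle J,T\rangle>-\lambda$, we have $J=AT$, and so $|W|=m_0(A)$. By ODE uniqueness on $\{W\ne0\}$, the component is given by (5.3) for some $e_2$, with $\theta$ increasing from $-\theta_0$ to $\theta_0$.

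Suppose that $A=\lambda$. Then $\langle T,e_1\rangle=-1$ on $\{W=0\}$. Each component of $\{W\ne0\}$ contributes
$$\int_{-\pi}^\pi\cos\theta\,\big(q\lambda(1+\cos\theta)\big)^{-1/p}\,d\theta$$
to $\int\langle T,e_1\rangle\,ds$. This is negative, as one sees by pairing $\theta$ with $\pi-\theta$. That contradicts $\int T=0$.

So $A>\lambda$. At each zero of $W$ we have $|W_s|^2=|J+\lambda T|^2=A^2-\lambda^2>0$. Thus the zeros are simple and finite in number. Since $\sin\theta_0\ne0$, continuity of $T$ forces the vectors $e_2$ of adjacent components to be opposite. So the whole curve is given by the periodic solution of (5.2). Closedness gives the last two assertions. ∎

**Remark 5.3.** Closed figure-eight critical points exist for every $p$ by [9, Theorem 5.6]. On them $W$ has simple zeros. So for $p>2$ these stationary solutions do not belong to $C^{2,\alpha}$ for any $\alpha>1/(p-1)$.

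### 5.3. Nondegeneracy of the figure-eight

We prove (5.1) for $\gamma_*$ as in Lemma 5.2. Let $\Pi=\operatorname{span}(e_1,e_2)$.

**Step 1: normalization.** The function $|W_*|$ has a strict local maximum at $0$. So $|W_j|$ has local maxima at points tending to $0$. We shift these points to $0$ and apply rotations tending to the identity, so that $T_j(0)=e_1$ and $W_j(0)$ is a positive multiple of $e_2$. At the maximum, $\langle J_j,W_j\rangle=0$. Together with (2.3), this gives
$$J_j(0)=A_je_1+\beta_j,\qquad \beta_j\in\Pi^\perp,\qquad W_j(0)=m_0(A_j)e_2.$$
The parameters $\xi_j=(L_j,A_j,\beta_j)$ converge to $\xi_*=(L_*,A_*,0)$.

**Step 2: linearization.** Let $\xi=(L,A,\beta)$ be near $\xi_*$. Let $y=(T,W)$ be any solution on $[0,1]$, bounded by a fixed constant, of
$$T'=L\Psi(W),\qquad W'=L\big(Ae_1+\beta+F(x)-\sigma T\big),\qquad y(0)=(e_1,m_0(A)e_2), \tag{5.5}$$
where $\|F\|_\infty\le\varepsilon$. In particular, $y_j=(T_j,W_j)$ is such a solution, with $\xi=\xi_j$ and $\varepsilon=\varepsilon_j$.

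The zeros of $W_*$ are simple and $q>1$, so $K=1+|W_*|^{q-2}$ is integrable. Hence the linearization of (5.5) at $(y_*,\xi_*,F=0)$ has integrable coefficients. Let $Y\hat\xi$ denote its solution for the parameter variation $\hat\xi=(\hat L,\hat A,\hat\beta)$.

Put $\rho=|\xi-\xi_*|+\varepsilon$. We claim that
$$\|y-y_*-Y(\xi-\xi_*)\|_\infty\le o(\rho)+C\varepsilon\qquad\text{as }\rho\to0. \tag{5.6}$$
Indeed, for bounded $W$,
$$|\Psi(W)-\Psi(W_*)|\le C(|W|+|W_*|)^{q-2}|W-W_*|\le CK|W-W_*|,$$
and $\sigma$ is a $C^1$ function of $W$. Gronwall's lemma gives $\|y-y_*\|_\infty\le C\rho$.

The first-order Taylor remainder of the right side of (5.5) is thus bounded by $CK\rho$. It is $o(\rho)$ at each $x$ with $W_*(x)\ne0$. By dominated convergence it is $o(\rho)$ in $L^1$. A second application of Gronwall's lemma proves (5.6).

Define the linear map
$$\mathcal Cy=\Big(y(1)-y(0),\ \int_0^1T\,dx\Big).$$
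Since the curves are closed, $\mathcal Cy_j=\mathcal Cy_*=0$. Suppose that $\mathcal CY$ is injective. Then (5.6) gives $|\xi_j-\xi_*|\le C\varepsilon_j$, and hence $\|y_j-y_*\|_\infty\le C\varepsilon_j$. This proves (5.1).

It remains to show that $\mathcal CY\hat\xi=0$ implies $\hat\xi=0$.

**Step 3: variations out of the plane.** Let $e\perp\Pi$, and let $\theta,m,\sigma,m_0,\theta_0$ refer to $\gamma_*$. In the variable $s$, the $e$-components of $Y\hat\xi$ vanish at $s=0$. They form an $L_*$-periodic solution of
$$\tau_s=|m|^{q-2}\omega,\qquad \omega_s=f_0-\sigma\tau \tag{5.7}$$
with the constant $f_0=\langle\hat\beta,e\rangle$.

By (5.3), the pair $(\cos\theta,-m\sin\theta)$ solves (5.7) with $f_0=A_*$, and $(\sin\theta,m\cos\theta)$ solves it with $f_0=0$. Put $c_0=\langle\hat\beta,e\rangle/A_*$. Subtracting $c_0(\cos\theta,-m\sin\theta)$ from our solution gives a periodic solution $(\tau,\omega)$ of the homogeneous system, with $\tau(0)=-c_0$. Its Wronskian with $(\sin\theta,m\cos\theta)$ is constant:
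$$\omega\sin\theta-\tau m\cos\theta=c_0m_0. \tag{5.8}$$

On an arc where $m>0$, use $\theta\in(-\theta_0,\theta_0)$ as the variable, so that $d\tau/d\theta=\omega/m$. By (5.8), $\tau=-c_0$ at $\theta=0$. Hence $(\tau+c_0\cos\theta)/\sin\theta$ is smooth across $\theta=0$, and
$$\frac{d}{d\theta}\,\frac{\tau+c_0\cos\theta}{\sin\theta}=c_0\,\frac{m_0/m-1}{\sin^2\theta}.$$
So the values of $\tau/\sin\theta$ at the end and at the beginning of the arc differ by $c_0\Theta$, where
$$\Theta=\int_{-\theta_0}^{\theta_0}\frac{m_0/m-1}{\sin^2\theta}\,d\theta-2\cot\theta_0.$$
The integral converges because $m$ is comparable to $(\theta_0-|\theta|)^{1/q}$ near the endpoints. Since $m\le m_0$ and $\frac\pi2<\theta_0<\pi$, we have $\Theta>0$.

Changing the signs of all of $\theta,m,\tau,\omega$ preserves the differential equations, the identity (5.8) and the quotient $\tau/\sin\theta$. So each arc with $m<0$ gives the same increment $c_0\Theta$. Summing over the $2\nu$ arcs and using periodicity gives $2\nu c_0\Theta=0$. Thus $c_0=0$ for every $e\perp\Pi$, and $\hat\beta=0$.

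**Step 4: variations in the plane.** Let $y_{L,A}$ be the solution (5.2)–(5.3) evaluated at $s=Lx$. It solves (5.5) with $\beta=0$ and $F=0$. By (5.6), the restriction of $\mathcal CY$ to $\{\hat\beta=0\}$ is the derivative of $(L,A)\mapsto\mathcal Cy_{L,A}$ at $(L_*,A_*)$. We evaluate it in two directions.

- In the direction $(1,0)$, the component $T(1)-T(0)$ has derivative $\kappa_*(0)\ne0$.
- Along the curve $L=\nu Q(A)$, the component $y(1)-y(0)$ vanishes identically, while $\int_0^1\langle T,e_1\rangle\,dx=\Delta(A)/Q(A)$. By (5.4), the latter has nonzero derivative at $A_*$.

The two images are linearly independent, so $\hat L=\hat A=0$. This completes the proof of Proposition 5.1. ∎

### 5.4. Proof of Theorem B

Suppose that the theorem fails. Put $\vartheta_j=\frac12$ if $n=2$, and $\vartheta_j=1/j$ otherwise. Since the lengths are bounded above and below, there are $\gamma_j\in\mathcal D$ with
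$$E(\gamma_j)\to E_0,\qquad j\|G_j\|_2<|E(\gamma_j)-E_0|^{1-\vartheta_j}.$$
In particular $\|G_j\|_2\to0$. By Corollary 2.2, after translations a subsequence converges in $C^2$ to a critical point of energy $E_0$. For large $j$ we have $\vartheta_j\le\vartheta$, where $\vartheta$ is the exponent from Proposition 5.1. So $|E(\gamma_j)-E_0|^{1-\vartheta_j}\le C\|G_j\|_2$, a contradiction. ∎

## 6. Convergence: proof of Theorem A(e)

We follow the classical argument of Łojasiewicz and Simon [12]. Constants may now depend on the solution.

Let $E_\infty=\lim_{t\to\infty}E(\gamma(t))$ and $H(t)=E(\gamma(t))-E_\infty$. By (c), $g$ is bounded on $[1,\infty)$ and $\|G(t)\|_2\to0$. So (4.1) gives $\|\dot\gamma\|_2\le C\|G\|_2$ for a.e. $t\ge1$.

If $H$ vanishes at some time, then $\gamma$ is constant from that time on, and all the claims follow. Otherwise (b) and Theorem B give, for a.e. large $t$,
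$$-\frac{\mathrm d}{\mathrm dt}H^\vartheta=\vartheta H^{\vartheta-1}L^{-1}\|G\|_2^2\ge c\|G\|_2\ge c\|\dot\gamma\|_2,\qquad \dot H\le-cH^{2-2\vartheta}.$$

The first inequality shows that $\dot\gamma\in L^1(0,\infty;L^2)$. So $\gamma(t)$ has a limit $\gamma_\infty$ in $L^2$, and
$$\|\gamma(t)-\gamma_\infty\|_2\le CH(t)^\vartheta .$$
By Corollary 2.2, $\gamma_\infty$ is a critical point, $\gamma(t)\to\gamma_\infty$ in $C^2$, and $W(t)\to W_\infty$ in $C^1$. By (2.2),
$$W''=L\big(G-(q+1)\langle\kappa,W'\rangle T-\sigma T'\big),$$
so $W(t)\to W_\infty$ in $H^2$.

The second inequality gives $H(t)\le Ct^{-1/(1-2\vartheta)}$ if $\vartheta<\frac12$, and $H(t)\le Ce^{-ct}$ if $\vartheta=\frac12$. For $t\ge1$ the curves are bounded in $C^{2,\alpha_0}$. Interpolation between $L^2$ and $C^{2,\alpha_0}$ turns these estimates into polynomial and exponential rates in $C^2$, respectively.

It remains to check that $\vartheta=\frac12$ is available in the two stated cases. If the curvature of $\gamma_\infty$ vanishes somewhere, apply Proposition 5.1 along arbitrary sequences $t_j\to\infty$. This gives $H^{1/2}\le C\|G\|_2$ for large $t$.

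If $\gamma_0$ lies in a plane, then by (2.1) the normalized solution in that plane is also a weak solution in $\mathbb R^n$. By uniqueness it equals $\gamma$, and Theorem B applies with $n=2$. ∎

## References

1. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.
2. S. Blatt, C. Hopper, N. Vorderobermeier, *A minimising movement scheme for the $p$-elastic energy of curves*, J. Evol. Equ. 22 (2022); arXiv:2101.10101.
3. S. Blatt, C. Hopper, N. Vorderobermeier, *A regularized gradient flow for the $p$-elastic energy*, Adv. Nonlinear Anal. 11 (2022); arXiv:2104.10388.
4. G. Dziuk, E. Kuwert, R. Schätzle, *Evolution of elastic curves in $\mathbb R^n$: existence and computation*, SIAM J. Math. Anal. 33 (2002), 1228–1245.
5. F. Gruen, T. Miura, *Regularity and structure of non-planar $p$-elasticae*, arXiv:2501.07987.
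6. J. Langer, D. Singer, *Knotted elastic curves in $\mathbb R^3$*, J. London Math. Soc. (2) 30 (1984), 512–520.
7. S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS lecture notes, 1965.
8. C. Mantegazza, M. Pozzetta, *The Łojasiewicz–Simon inequality for the elastic flow*, Calc. Var. Partial Differential Equations 60 (2021); arXiv:2007.16093.
9. T. Miura, K. Yoshizawa, *Complete classification of planar $p$-elasticae*, Ann. Mat. Pura Appl. 203 (2024); arXiv:2203.08535.
10. S. Okabe, G. Wheeler, *The $p$-elastic flow for planar closed curves with constant parametrization*, J. Math. Pures Appl. 173 (2023), 1–42; arXiv:2104.03570.
11. M. Pozzetta, *Convergence of elastic flows of curves into manifolds*, Nonlinear Anal. 214 (2022); arXiv:2007.00582.
12. L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983), 525–571.
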